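\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\PRA}{\mathrm{PRA}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\TFNP}{\mathrm{TFNP}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\PLS}{\mathrm{PLS}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sb}{\hat{\Sigma}^b}
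\newcommand{\Pb}{\hat{\Pi}^b}

\begin{document}

\title{Witnessing Flows by a Single Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai characterized the low-complexity theorems of $\PA+\bigcup_{\beta\prec\alpha}\TI(\prec_\beta)$, $S^k_2$ and $T^k_2$ by flows, which are uniform chains of $\PV$-provable implications, and by the associated local search programs. We give a short proof of these characterizations. It rests on one compactness lemma: what follows from the solvability of minimization problems already follows, in $\PV$, from the optimality of one solution of one problem. Flows and programs are read off from that problem. In the first part, we also use the lemma to remove quantifiers from transfinite induction, so that no ordinal analysis has to be quoted. In the second part, we apply it to bounded arithmetic. Neither part uses a sequent calculus or cut elimination.\\

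\noindent\textbf{Keywords}. Witnessing, transfinite induction, bounded arithmetic, local search, compactness.
\end{abstract}

\section{Introduction}

A witnessing theorem turns a proof of an existential statement into a procedure that finds the object in question. For strong theories of arithmetic, such procedures classically come from ordinal analysis, which bounds their running time by a descent through the ordinals. For a statement of low complexity a time bound says little, and one asks for more: each step should be computable in polynomial time, and its correctness should be provable in Cook's theory $\PV$. Akbar Tabatabai \cite{AT} obtained witnesses of this sort by means of \emph{flows}, and adapted the method to bounded arithmetic.

The proofs in \cite{AT} follow a derivation inference by inference. They eliminate free cuts, pass to calculi with weakened cut and induction rules, and glue flows together along each rule. For the strong theories, this comes on top of the ordinal analysis of Friedman and Sheard \cite{FS}, which is quoted.

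We prove the same theorems without inspecting a derivation. Induction says that certain minimization problems have optimal solutions, and finitely many such problems combine lexicographically into one. By compactness, a theorem therefore follows in $\PV$ from the optimality of a single solution (Lemma~\ref{Single}). The flow is then essentially the sequence of statements ``no solution costs less than $u$'', and the local search program is the instruction ``move to a cheaper solution''.

\subsubsection*{Ordinal flows}

Let $\alpha$ be an ordinal with a polynomial time representation. We prove that an implication between universal formulas is a theorem of $\PA+\bigcup_{\beta\prec\alpha}\TI(\prec_\beta)$ iff it has a flow of length below $\alpha$ (Theorem~\ref{OrdinalFlows}), and that the total search problems of this theory are those with an ordinal local search program (Theorem~\ref{OrdinalSearch}). These are Corollary~4.12 and Theorem~4.16 of \cite{AT}. For $\PA$ itself, the second result is due to Beckmann \cite{Be}, who used a feasible version of continuous cut elimination.

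One step is needed besides the compactness lemma. The feasible solutions of the minimization problem may be defined with quantifiers, and these must be removed. Lemma~\ref{Lower} removes one layer by applying the compactness lemma twice and choosing a finite path of least ordinal rank. It takes the place of the theorem of Friedman and Sheard. Paths and ranks occur only inside a proof, so nothing about them has to be computed in polynomial time.

That a quantifier can be traded for an ordinal exponential is classical; see \cite{Sommer}. Our rank is the kind of assignment familiar from Ackermann's substitution method \cite{Ack}, Tait's reduction of nested recursion \cite{Tait} and Avigad's update procedures \cite{AvUp}. The closest treatment is Avigad's \cite{AvOrd}, which also avoids infinitary derivations but works with elementary functions and verifies the result in $\PRA$. What we add is the observation that one lemma supplies both the input to the ordinal assignment and the final verification in $\PV$.

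\subsubsection*{$k$-flows}

We prove that an implication between $\Pb_k$-formulas is a theorem of $T^k_2$ (resp.\ $S^k_2$) iff it has a $k$-flow (resp.\ a polynomial $k$-flow), and we obtain the characterization by reductions between games (Theorems~\ref{kFlows} and~\ref{Games}, Corollary~\ref{Programs}). These cover Theorem~5.10 and Corollaries~5.15 and~5.23 of \cite{AT}.

The closest earlier work here, and the model for our compactness lemma, is Je\v{r}\'abek's study of induction rules \cite[Section~5]{Je}. He reduces proofs in $S^k_2$ and $T^k_2$ to finitely many successive minimizations, and derives conservativity over the $\Pb_k$ induction rules. That idea, which extends the witnessing theorem of Kraj\'\i\v{c}ek, Pudl\'ak and Takeuti \cite{KPT}, is not ours. We put it in a form that returns witnessing terms and allows ordinal costs. The bounded theorems then take a few lines each.\\

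Sections~\ref{Prelim} and~\ref{Repr} fix the notation and list the standard facts we use. Section~\ref{Problems} contains the compactness lemma. Sections~\ref{Strong} and~\ref{Bounded} apply it to the strong and to the bounded theories, respectively. No result of \cite{AT} is assumed.

\section{Preliminaries}\label{Prelim}

By $\PV$ we mean the universal first-order theory of polynomial time functions, called $\PV_1$ in \cite{KPT}. Terms and formulas are in its language unless stated otherwise. Membership in a class of formulas is understood up to $\PV$-provable equivalence, and $\bar z\le t$ means that each $z_i$ is at most $t$. The theory $\PV$ codes finite sequences, allows terms to be defined by quantifier-free cases, and proves all true quantifier-free sentences. Provably in $\PV$, each term $t(\bar x)$ is majorized by a monotone term, and $|t(\bar x)|$ by a polynomial $q(|\bar x|)$ \cite{Buss,Kr}.

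The class $\forall_1$ is generated from literals by $\wedge$, $\vee$ and $\forall$. A formula is $\Sb_k$ (resp.\ $\Pb_k$) if it has $k$ alternating, possibly empty, blocks of bounded quantifiers, the first existential (resp.\ universal), followed by a quantifier-free formula. Both classes are closed under $\wedge$ and $\vee$. Let $\Phi_0=\Phi^b_0$ be the class of quantifier-free formulas, and define:
\begin{itemize}
\item $\Sigma_{n+1}$ consists of the formulas $\exists\bar v\,F$ with $F\in\Phi_n$, and $\Phi_{n+1}$ of their Boolean combinations;
\item $\Phi^b_{n+1}$ consists of the Boolean combinations of formulas $\exists\bar v\le t\,F$ with $F\in\Phi^b_n$.
\end{itemize}
The tuple $\bar v$ may be empty, so the classes increase with $n$. For $k\ge1$ we have $\Phi^b_{k-1}\subseteq\Sb_k\cap\Pb_k$, and each $\Sb_k$-formula has the form $\exists\bar v\le t\,F$ with $F\in\Phi^b_{k-1}$.

For $k\geq 1$, the theory $T^k_2$ adds to $\PV$ induction for $\Pb_k$-formulas with the step from $u$ to $u+1$, and $S^k_2$ adds it with the step from $\lfloor u/2\rfloor$ to $u$. It is standard that $T^k_2$ contains $S^k_2$ and proves $\Sb_k$-induction, and that $S^k_2$ proves induction up to any polynomial $q(|\bar x|)$ for $\Sb_k$- and $\Pb_k$-formulas \cite{Buss,Kr}.

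For $j\ge1$, the theory $\PV_j$ is a universal extension of $\PV$ with definition by cases, in which every $\Sb_{j-1}$-formula has a quantifier-free equivalent. It is interpretable in $S^j_2$, with the language of $\PV$ fixed, so that each quantifier-free formula becomes both $\Sb_j$ and $\Pb_j$ \cite{KPT,Kr}.

\begin{theorem}[Herbrand; see \cite{KPT,Kr}]\label{Herbrand}
Let $A$ be quantifier-free in the language of $\PV_j$.
\begin{description}
\item[$(i)$] If $\PV_j\vdash\exists\bar y\,A(\bar x,\bar y)$, then $\PV_j\vdash A(\bar x,\bar f(\bar x))$ for some $\PV_j$-terms $\bar f$.
\item[$(ii)$] If $\PV_j\vdash\exists\bar y\,\forall w\,A(\bar x,\bar y,w)$, then for some $m$ and some $\PV_j$-terms $\bar f_i$, we have $\PV_j\vdash\bigvee_{i=0}^m A(\bar x,\bar f_i(\bar x,w_0,\dots,w_{i-1}),w_i)$.
\end{description}
\end{theorem}

Finally, $\PA$ is $\PV$ with induction for all formulas, and $\PRA$ is $\PV$ with symbols and defining equations for the primitive recursive functions and with quantifier-free induction. We use three textbook facts \cite[Chapter~I]{HP}:
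\begin{itemize}
\item The least number principle for $\Sigma_{n+1}$ implies $\Sigma_{n+1}$-induction.
\item Under $\Sigma_{n+1}$-induction, the class $\Sigma_{n+1}$ is closed under bounded quantification.
\item $\Sigma_1$-induction interprets $\PRA$, giving its functions $\Sigma_1$-definitions.
\end{itemize}
It is harmless that our hierarchy starts from the quantifier-free formulas rather than the bounded ones. Indeed, $\Sigma_1$-induction gives $\forall x\exists y\,(|y|=x)$, and for long enough $y$ a bounded formula is equivalent to a sharply bounded, hence quantifier-free, formula with the parameter $y$.

\section{Polynomial-time Ordinal Representations}\label{Repr}

Fix an infinite ordinal $\alpha$ closed under addition, multiplication and $\beta\mapsto\omega^\beta$, together with a polynomial time representation in the sense of \cite[Definition~3.1]{AT}. We need only the following part of that definition.

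There are quantifier-free formulas defining a set $\cO$ and an order $\prec$ on $\cO$ of type $\alpha$. Lower-case Greek letters range over $\cO$, and $\prec$ relates only elements of $\cO$. Ordinal addition and multiplication, and the map $o$ from numbers to finite ordinals, are given by $\PV$-terms. The map $\gamma\mapsto\omega^\gamma$ is given by a $\PRA$-term. As usual, these operations provably take values in $\cO$. In ordinal contexts, $0$ and $1$ stand for $o(0)$ and $o(1)$. Moreover:
\begin{itemize}
\item $\PV$ proves that $\prec$ is a linear order with minimum $0$, that $\gamma\prec\delta+1$ implies $\gamma\preceq\delta$, and that $o$ is an order isomorphism from the numbers onto the ordinals below $\omega$.
\item $\PV$ proves that $+$ is associative with unit $0$, that $\delta\cdot1=\delta$, and that $\delta(\gamma+\eta)=\delta\gamma+\delta\eta$.
\item $\PV$ proves that $\gamma\prec\eta$ implies $\delta+\gamma\prec\delta+\eta$ and, if $\delta\ne0$, also $\delta\gamma\prec\delta\eta$.
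\item $\PRA$ proves $\omega^0=1$, $\omega^1=\omega$, $\omega^{\gamma+\delta}=\omega^\gamma\omega^\delta$, and that $\gamma\preceq\delta$ implies $\omega^\gamma\preceq\omega^\delta$.
\end{itemize}
In particular, $\gamma'\prec\gamma$ implies $\gamma'+1\preceq\gamma$, and $\omega^\gamma\neq0$. Hence, for $\gamma'\prec\gamma$, the theories $\PV$ and $\PRA$ prove, respectively,
\begin{align}
\eta\prec\delta\ &\to\ \delta\gamma'+\eta\prec\delta(\gamma'+1)\preceq\delta\gamma,\label{lex}\\
\eta\prec\omega\ &\to\ \omega^{\gamma'}\eta\prec\omega^{\gamma'+1}\preceq\omega^\gamma.\label{exp}
\end{align}
Of course, $\PV$ also proves \eqref{lex} for numbers.

The scheme $\TI(\prec_\beta)$ is transfinite induction below the constant $\beta$ for all formulas. We abbreviate $\PA+\bigcup_{\beta\in\cO}\TI(\prec_\beta)$ by $\PA_\alpha$.

\section{Minimization Problems}\label{Problems}

This section contains the part of the argument common to the strong and the bounded theories. We first combine two problems into one, then prove the compactness lemma, and finally extract a flow from a problem.

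\begin{definition}
A \emph{problem} $P(\bar x;\bar z)$ with parameters $\bar x$ consists of a formula $D(\bar x,\bar z)$, a term $c(\bar x,\bar z)$ called the \emph{cost}, and a term $h(\bar x)$ called the \emph{height}, such that $\PV$ proves $\exists\bar z\,D$ and $D\to c<h$. A tuple $\bar z$ is \emph{feasible} if it satisfies $D$, and \emph{optimal} if it satisfies
\[
\Opt_P(\bar x,\bar z):=D(\bar x,\bar z)\wedge\neg\exists\bar z'\,[D(\bar x,\bar z')\wedge c(\bar x,\bar z')<c(\bar x,\bar z)].
\]
For each $n\ge0$, there are two \emph{ordinal kinds} and two \emph{bounded kinds} of problems:
\begin{description}
\item[$\Ord_n$:] $D\in\Phi_n$ and $h$ is a constant in $\cO$. Here $<$, $+$ and $\cdot$ on costs are the ordinal order and operations.
\item[$\Fin_n$:] as for $\Ord_n$, with $h\prec\omega$.
\item[$\Exp_n$:] $D\in\Phi^b_n$ and $\PV\vdash D\to\bar z\le t(\bar x)$ for some term $t$. Here costs are numbers.
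\item[$\Poly_n$:] as for $\Exp_n$, with $h$ a polynomial in $|\bar x|$.
\end{description}
For a kind $\K$, let $\Min(\K)$ be $\PV$ plus the axioms $\forall\bar x\exists\bar z\,\Opt_P$ for $P\in\K$.
\end{definition}

Write $\Phi(\K)$ for the class, $\Phi_n$ or $\Phi^b_n$, to which $D$ must belong, and $\Phi^+(\K)$ for the next class, $\Phi_{n+1}$ or $\Phi^b_{n+1}$. Then $\Opt_P\in\Phi^+(\K)$. Each kind is closed under substituting terms for parameters; for $\Poly_n$ one replaces the resulting height by a polynomial majorant. We often suppress the parameters $\bar x$.

\begin{lemma}[Composition]\label{Compose}
For any $P_1(\bar x;\bar z_1)$ and $P_2(\bar x,\bar z_1;\bar z_2)$ in $\K$, there is $P(\bar x;\bar z_1,\bar z_2)\in\K$ such that $\PV\vdash\Opt_P\to\Opt_{P_1}\wedge\Opt_{P_2}$.
\end{lemma}
\begin{proof}
Let $P_i=(D_i,c_i,h_i)$. In the ordinal kinds, put $h=h_2$. In the bounded kinds, $D_1$ bounds $\bar z_1$ by a term in $\bar x$. So, under $D_1\wedge D_2$, we can majorize $\bar z_2$ by a term in $\bar x$, and $h_2$ by a term $h(\bar x)$, which is polynomial in $|\bar x|$ for $\Poly_n$. Let $P$ have the formula $D_1\wedge D_2$, the cost $hc_1+c_2$ and the height $hh_1$. By \eqref{lex}, this is a problem of kind $\K$.

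Let $(\bar z_1,\bar z_2)$ be optimal for $P$. A cheaper feasible $\bar z_2'$ for $P_2$ would lower the cost of $P$. A cheaper feasible $\bar z_1'$ for $P_1$, together with any $\bar z_2'$ that is feasible for it, would lower the cost by \eqref{lex}. So neither exists.
\end{proof}

\begin{lemma}[One problem suffices]\label{Single}
Let $B(\bar x,\bar y)\in\Phi^+(\K)$, where $\bar y$ may be empty. If $\Min(\K)\vdash\exists\bar y\,B(\bar x,\bar y)$, then there are a problem $P(\bar x;\bar z)\in\K$ and terms $\bar p$ such that
\[
\PV\vdash\Opt_P(\bar x,\bar z)\to B(\bar x,\bar p(\bar x,\bar z)).
\]
\end{lemma}
\begin{proof}
Treat $\bar x$ as constants. List problems $P_i(\bar x,\bar z_1,\dots,\bar z_{i-1};\bar z_i)\in\K$, for $i\ge1$, where each $\bar z_i$ is a tuple of fresh constants. Arrange that every problem in $\K$, with any closed terms of the extended language substituted for its parameters, occurs in the list. This is possible because there are countably many such instances and each mentions finitely many constants. Let
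\[
U=\PV+\{\Opt_{P_i}(\bar x,\bar z_1,\dots,\bar z_i)\mid i\ge1\}.
\]

Consider a sentence $\exists\bar v\,F(\bar v)$ with $F\in\Phi(\K)$, where in the bounded kinds $F$ has a conjunct $\bar v\le t$. The list contains the problem in the variables $(b,\bar v)$ with the formula
\[
(b=0\wedge F(\bar v))\vee(b=1\wedge\bar v=0),
\]
cost $b$ and height $2$ (read through $o$ in the ordinal kinds). If the constants $(b^*,\bar v^*)$ name its optimal solution, then
\begin{equation}\label{witness}
U\vdash\exists\bar v\,F(\bar v)\leftrightarrow b^*=0\qquad\text{and}\qquad U\vdash b^*=0\to F(\bar v^*).
\end{equation}

Let $M\models U$, and let $M_0$ be the substructure consisting of the values of the closed terms. As $\PV$ is universal, $M_0\models\PV$. By \eqref{witness} and the Tarski--Vaught argument, $M_0$ and $M$ agree on all $\Phi^+(\K)$-formulas with parameters in $M_0$. This includes the formulas $\Opt_{P_i}$, so $M_0\models\Min(\K)$. Hence $B(\bar x,\bar t)$ holds in $M_0$ for some closed terms $\bar t$, and therefore it holds in $M$.

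Since $M$ was arbitrary, compactness gives a finite disjunction $\bigvee_j B(\bar x,\bar t_j)$ provable in $U$. By \eqref{witness}, each disjunct is equivalent in $U$ to a quantifier-free sentence. Definition by cases thus yields closed terms $\bar p$ with $U\vdash B(\bar x,\bar p)$. The terms and the proof involve only $P_1,\dots,P_m$, for some $m$. Let $P$ be the result of composing these problems in order by Lemma~\ref{Compose}.
\end{proof}

\begin{lemma}[The flow of a problem]\label{Flow}
Let $P=(D,c,h)$ be a problem with $\PV\vdash\Opt_P(\bar x,\bar z)\to(A(\bar x)\to B(\bar x))$. For a cost value $u$, define
\[
L(u):=A\wedge\forall\bar z\,(D(\bar z)\to u\le c(\bar z)),\qquad H(u):=L(u)\vee(u\ne0\wedge B).
\]
Then $\PV$ proves $H(0)\leftrightarrow A$, $H(h)\leftrightarrow B$, and $u\ne0\wedge(\forall v<u\,H(v))\to H(u)$. In the bounded kinds, it also proves $H(u)\to H(u+1)$.
\end{lemma}
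\begin{proof}
Argue in $\PV$. Some feasible tuple exists, and it costs less than $h$. So $h\ne0$ and $L(h)$ fails, while $L(0)$ is equivalent to $A$. This gives the two equivalences.

For the implications, we may assume $\neg B$, so that $H$ is $L$. Observe that $L(v)$ prevents $v$ from being the cost of a feasible tuple: such a tuple would be optimal, and $A$ would give $B$. Thus, if $u\neq0$ and $L(v)$ holds for all $v<u$, then $A$ holds and no feasible tuple costs less than $u$, which is $L(u)$. For numbers, the same observation gives $L(u)\to L(u+1)$.
\end{proof}

\section{Ordinal Flows and Arithmetic}\label{Strong}

We first show that the low-complexity theorems of $\PA_\alpha$ are provable in $\Min(\Ord_0)$. The two witnessing theorems then follow from Section~\ref{Problems}.

\subsection{The Theories $\Min(\Ord_n)$}

\begin{lemma}\label{Least}
For $F\in\Sigma_{n+1}$ and a constant $\beta\in\cO$, the theory $\Min(\Ord_n)$ proves that if some $\gamma\prec\beta$ satisfies $F$, then there is a least such $\gamma$. Consequently, $\Min(\Ord_n)$ proves $\Sigma_{n+1}$-induction, and every theorem of $\PA_\alpha$ is provable in some $\Min(\Ord_n)$.
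\end{lemma}
\begin{proof}
Write $F(\gamma)$ as $\exists\bar v\,G(\gamma,\bar v)$ with $G\in\Phi_n$. Take an optimal solution $(\gamma,\bar v)$ of the problem with the formula $(\gamma\prec\beta\wedge G(\gamma,\bar v))\vee\gamma=\beta$, cost $\gamma$ and height $\beta+1$. This proves the first claim. For $\beta=\omega$, the isomorphism $o$ gives the least number principle for $\Sigma_{n+1}$, and hence induction. Finally, every formula belongs to some $\Sigma_{n+1}$, and transfinite induction for a formula is the contrapositive of the least element principle for its negation.
\end{proof}

\begin{lemma}[Removing a quantifier]\label{Lower}
Let $C(\bar x)\in\Phi_1$. If $\Min(\Ord_{n+1})\vdash C$, then $\Min(\Ord_n)\vdash C$.
\end{lemma}
\begin{proof}
Lemma~\ref{Single} gives a problem $P=(D,c,\beta)\in\Ord_{n+1}$ with $\PV\vdash\Opt_P(\bar z)\to C$. So, provably in $\PV$, either $C$ holds or every feasible tuple can be improved. Since feasible tuples exist, $\PV\vdash\exists\bar z'\,R(\bar z,\bar z')$, where
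\[
R(\bar z,\bar z'):=C\vee\big[D(\bar z')\wedge\big(D(\bar z)\to c(\bar z')\prec c(\bar z)\big)\big].
\]
As $R\in\Phi_{n+1}$, we can apply Lemma~\ref{Single} again, now to the kind $\Fin_n$ and with $\bar z$ among the parameters. We get a problem $Q(\bar z;\bar w)=(E,e,m)$, with $E\in\Phi_n$ and $m\prec\omega$, and terms $\bar N$ such that
\begin{equation}\label{step}
\PV\vdash\Opt_Q(\bar z,\bar w)\to R(\bar z,\bar N(\bar z,\bar w)).
\end{equation}

Now argue in $\Min(\Ord_n)$, which interprets $\PRA$ by Lemma~\ref{Least}. Assume $\neg C$ and fix $\bar a$ with $D(\bar a)$. A \emph{path} is a coded sequence $(\bar z_i,\bar w_i)_{i\le r}$ such that, writing $\gamma_i=c(\bar z_i)$,
\begin{itemize}
\item $\bar z_0=\bar a$, and $E(\bar z_i,\bar w_i)$ holds for all $i\le r$;
\item $\bar z_{i+1}=\bar N(\bar z_i,\bar w_i)$ and $\gamma_{i+1}\prec\gamma_i$ for all $i<r$.
\end{itemize}
Put $e_i=e(\bar z_i,\bar w_i)$, and note that $e_i+1\preceq m\prec\omega$. Define $\sigma_0=0$ and $\sigma_{i+1}=\sigma_i+\omega^{\gamma_i}e_i$. The \emph{rank} of the path is
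\[
\rho=\sigma_{r+1}+\omega^{\gamma_r}=\sigma_r+\omega^{\gamma_r}(e_r+1).
\]
By induction, the $\sigma_i$ are nondecreasing, so they are all below $\rho$.

The rank is a primitive recursive function of the path, and $\Sigma_{n+1}$ is closed under bounded quantification. Hence ``$\rho$ is the rank of a path'' is a $\Sigma_{n+1}$-formula. There is a path with $r=0$, and by \eqref{exp} its rank is below the constant $\omega^\beta$. By Lemma~\ref{Least}, there is a path of least rank $\rho$. Fix one.

\emph{Every $\bar w_i$ is optimal for $Q$ at $\bar z_i$.} Otherwise, take a feasible $\bar w'$ of cost $e'\prec e_i$, replace $\bar w_i$ by $\bar w'$, and discard the entries after the $i$-th. The result is a path of rank
\[
\sigma_i+\omega^{\gamma_i}(e'+1)\preceq\sigma_i+\omega^{\gamma_i}e_i=\sigma_{i+1}\prec\rho,
\]
which is impossible.

\emph{The path can be extended.} We have $D(\bar z_r)$, by the choice of $\bar a$ if $r=0$, and by \eqref{step} at the index $r-1$ otherwise. By \eqref{step} at the index $r$, the tuple $\bar z'=\bar N(\bar z_r,\bar w_r)$ has a cost $\gamma'\prec\gamma_r$. Choose any $\bar w'$ with $E(\bar z',\bar w')$, of cost $e'$ say, and append $(\bar z',\bar w')$. By \eqref{exp}, the new path has rank
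\[
\sigma_{r+1}+\omega^{\gamma'}(e'+1)\prec\sigma_{r+1}+\omega^{\gamma_r}=\rho.
\]
This contradiction proves $C$.
\end{proof}

\begin{corollary}\label{Base}
If $C\in\Phi_1$ and $\PA_\alpha\vdash C$, then $\Min(\Ord_0)\vdash C$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{Least}, and then Lemma~\ref{Lower} finitely many times.
\end{proof}

\subsection{Ordinal Flows}

\begin{definition}[\cite{AT}]
Let $A(\bar x),B(\bar x)\in\forall_1$. An \emph{$\alpha$-flow} from $A$ to $B$ consists of a formula $H(\gamma,\bar x)\in\forall_1$ and a constant $\beta\succeq1$ such that $\PV$ proves $H(0)\leftrightarrow A$, $H(\beta)\leftrightarrow B$, and
\[
1\preceq\delta\preceq\beta\wedge(\forall\gamma\prec\delta\,H(\gamma))\to H(\delta).
\]
\end{definition}

\begin{theorem}\label{OrdinalFlows}
For $A,B\in\forall_1$, we have $\PA_\alpha\vdash A\to B$ iff there is an $\alpha$-flow from $A$ to $B$.
\end{theorem}
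\begin{proof}
Given a flow, transfinite induction below $\beta+1$ proves $H(0)\to H(\beta)$, and hence $A\to B$.

Conversely, $A\to B$ belongs to $\Phi_1$. If it is provable in $\PA_\alpha$, Corollary~\ref{Base} and Lemma~\ref{Single} give $P=(D,c,\beta)\in\Ord_0$ with $\PV\vdash\Opt_P\to(A\to B)$. As $D$ is quantifier-free, the formula $H$ of Lemma~\ref{Flow} is in $\forall_1$, and $(H,\beta)$ is the required flow.
\end{proof}

The version for finite multisets $\Gamma,\Delta$ of formulas is the case $A=\bigwedge\Gamma$ and $B=\bigvee\Delta$. The same remark applies to Theorem~\ref{kFlows} below.

\subsection{Ordinal Local Search Programs}

For a theory $T$, let $\TSP(T)$ be the class of quantifier-free $A(\bar x,\bar y)$ with $T\vdash\forall\bar x\exists\bar y\,A$. Let $\TFNP(T)$ be the subclass in which $\PV$ proves that $A$ implies polynomial bounds on $|\bar y|$ in terms of $|\bar x|$.

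\begin{definition}[\cite{AT}]
An \emph{$\LS(\preceq_\beta)$-program} for a quantifier-free $A(\bar x,\bar y)$ consists of a quantifier-free $G(\gamma,\bar x,\bar z)$ and terms $\bar i(\bar x)$, $q(\gamma,\bar x,\bar z)$, $\bar N(\gamma,\bar x,\bar z)$ and $\bar p(\bar x,\bar z)$ for which $\PV$ proves:
\begin{description}
\item[$(a)$] $G(\beta,\bar x,\bar i(\bar x))$;
\item[$(b)$] $\gamma\ne0\to q(\gamma,\bar x,\bar z)\prec\gamma$;
\item[$(c)$] $\gamma\ne0\wedge G(\gamma,\bar x,\bar z)\to G(q(\gamma,\bar x,\bar z),\bar x,\bar N(\gamma,\bar x,\bar z))$;
\item[$(d)$] $G(0,\bar x,\bar z)\to A(\bar x,\bar p(\bar x,\bar z))$.
\end{description}
The formulas with such a program form the class $\LS(\preceq_\beta)$, and $\PLS(\preceq_\beta)$ is its intersection with $\TFNP(Th(\mathbb N))$.
\end{definition}

\begin{theorem}\label{OrdinalSearch}
$\TSP(\PA_\alpha)=\bigcup_{\beta\in\cO}\LS(\preceq_\beta)$ and $\TFNP(\PA_\alpha)=\bigcup_{\beta\in\cO}\PLS(\preceq_\beta)$.
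\end{theorem}
\begin{proof}
Since $\PA_\alpha$ is sound, the second equality follows from the first by intersecting with $\TFNP(Th(\mathbb N))$.

Given a program, argue in $\PA_\alpha$. By $(a)$, there is a least $\gamma\preceq\beta$ with $\exists\bar z\,G(\gamma,\bar z)$. It is $0$ by $(b)$ and $(c)$, so $(d)$ gives $\exists\bar y\,A$.

Conversely, suppose $\PA_\alpha\vdash\exists\bar y\,A$. Corollary~\ref{Base} and Lemma~\ref{Single} give $P=(D,c,\beta)\in\Ord_0$ and terms $\bar p$ such that $\PV\vdash\Opt_P(\bar z)\to A^*(\bar z)$, where $A^*(\bar z)$ is $A(\bar x,\bar p(\bar x,\bar z))$. Thus $\PV$ proves that a feasible tuple exists, and that any feasible tuple not satisfying $A^*$ can be improved. By Theorem~\ref{Herbrand}$(i)$, there are terms $\bar i$ and $\bar N$ such that $\PV$ proves $D(\bar i)$ and
\[
D(\bar z)\wedge\neg A^*(\bar z)\to D(\bar N(\bar z))\wedge c(\bar N(\bar z))\prec c(\bar z).
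\]
Redefine $\bar N(\bar z)$ to be $\bar z$ when $A^*(\bar z)$ holds, and set
\[
G(\gamma,\bar z):=D(\bar z)\wedge\big(A^*(\bar z)\vee c(\bar z)\prec\gamma\big),\qquad
q(\gamma,\bar z):=\begin{cases}c(\bar z)&\text{if }c(\bar z)\prec\gamma,\\0&\text{otherwise.}\end{cases}
\]
Conditions $(a)$, $(b)$ and $(d)$ are immediate. For $(c)$, assume $G(\gamma,\bar z)$. If $A^*(\bar z)$ holds, then $\bar N(\bar z)=\bar z$ satisfies $G$ at every ordinal. Otherwise $q(\gamma,\bar z)=c(\bar z)$, and $\bar N(\bar z)$ is feasible with a cost below this ordinal.
\end{proof}

\begin{remark}
For $\alpha=\epsilon_0$ with the representation of \cite{BBP} (see \cite[Section~3.1]{AT}), Gentzen's well-ordering proof shows that $\PA_\alpha$ is $\PA$. Theorem~\ref{OrdinalSearch} then gives Beckmann's characterization \cite{Be}.
\end{remark}

\section{$k$-Flows and Bounded Arithmetic}\label{Bounded}

Fix $k\ge1$. In this section no quantifiers have to be removed, because the formulas of a $k$-flow are complex enough to express feasibility for a problem in $\Exp_{k-1}$.

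\subsection{$k$-Flows}

\begin{definition}[\cite{AT}]
Let $A(\bar x),B(\bar x)\in\Pb_k$. A \emph{$k$-flow} from $A$ to $B$ consists of a formula $H(u,\bar x)\in\Pb_k$ and a term $t(\bar x)$ such that $\PV$ proves $H(0)\leftrightarrow A$, $H(t)\leftrightarrow B$, and $u<t\wedge H(u)\to H(u+1)$. It is \emph{polynomial} if $t$ is a polynomial in $|\bar x|$.
\end{definition}

\begin{lemma}\label{BoundedMin}
$\Min(\Exp_{k-1})$ contains $T^k_2$, and $\Min(\Poly_{k-1})$ contains $S^k_2$.
\end{lemma}
\begin{proof}
Let $A(u)\in\Pb_k$, and write $\neg A(u)$ as $\exists\bar v\le t\,F(u,\bar v)$ with $F\in\Phi^b_{k-1}$. With a new parameter $a$, call $(u,\bar v)$ feasible if
\[
u\le a\wedge\big[(\bar v\le t\wedge F(u,\bar v))\vee(u=a\wedge\bar v=0)\big].
\]
The cost $u$ and height $a+1$ make this a problem in $\Exp_{k-1}$. The cost $|u|$ and height $|a|+1$ make it a problem in $\Poly_{k-1}$. Suppose $A(0)$ and $\neg A(a)$, and let $(u,\bar v)$ be optimal. Then $\neg A(u)$, so $u\ne0$. By optimality, $A(u-1)$ holds in the first case, and $A(\lfloor u/2\rfloor)$ in the second. So the corresponding induction step fails at $u$.
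\end{proof}

\begin{theorem}\label{kFlows}
For $A,B\in\Pb_k$, the implication $A\to B$ is provable in $T^k_2$ (resp.\ $S^k_2$) iff there is a $k$-flow (resp.\ a polynomial $k$-flow) from $A$ to $B$.
\end{theorem}
\begin{proof}
Given a flow, induction on $u$ up to $t$ proves $H(0)\to H(t)$. This is available in $T^k_2$, and in $S^k_2$ when $t$ is a polynomial in $|\bar x|$.

Conversely, $A\to B$ belongs to $\Phi^b_k$. Lemmas~\ref{BoundedMin} and~\ref{Single} give $P=(D,c,h)$ in $\Exp_{k-1}$ (resp.\ $\Poly_{k-1}$) with $\PV\vdash\Opt_P\to(A\to B)$. As $D\in\Phi^b_{k-1}$ and $D$ bounds $\bar z$, the formula $H$ of Lemma~\ref{Flow} is in $\Pb_k$. Thus $(H,h)$ is the required flow.
\end{proof}

\subsection{Reductions and $\PLS_{(j,l)}$-programs}

Fix $1\le l\le k$ and put $j=k-l+1$. A \emph{game} is a pair $(G(\bar x,y_1,\dots,y_l),s(\bar x))$, where $G$ is quantifier-free in the language of $\PV_j$ and $s$ is a term. The first player has a winning strategy iff
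\[
\Win(G,s):=\exists y_1\le s\,\forall y_2\le s\cdots G(\bar x,y_1,\dots,y_l).
\]
Allowing $\PV_j$-terms as bounds would change nothing, since they can be majorized by $\PV$-terms and the exact bounds moved into $G$. We regard $\Phi^b_{k-l}$-formulas as quantifier-free in $\PV_j$.

\begin{theorem}\label{Games}
Let $A(\bar x,y_1,\dots,y_l)\in\Phi^b_{k-l}$, let $r(\bar x)$ be a term, and put $C=\Win(A,r)$. Then $T^k_2\vdash C$ iff there are a term $t(\bar x)$ and a game $(G_u,s(\bar x))$, with an additional parameter $u$ in $G_u$, such that for $W(u)=\Win(G_u,s)$ the theory $\PV_j$ proves
\begin{equation}\label{chain}
W(0),\qquad W(u)\to W(u+1),\qquad W(t)\to C.
\end{equation}
The same holds for $S^k_2$, with $t$ a polynomial in $|\bar x|$.
\end{theorem}
\begin{proof}
Assume \eqref{chain}, and interpret $\PV_j$ in $S^j_2$. Then $G_u$ is both $\Sb_j$ and $\Pb_j$, so it absorbs the innermost quantifier of $W$, and $W$ is $\Sb_k$. Induction up to $t$ gives $C$.

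Conversely, $C$ is $\Sb_k$, so Lemmas~\ref{BoundedMin} and~\ref{Single} give $P=(D,c,h)$ in $\Exp_{k-1}$ (resp.\ $\Poly_{k-1}$) with $\PV\vdash\Opt_P\to C$. Put $t=h$ and
\[
W(u):=C\vee\exists\bar z\,\big(D(\bar z)\wedge c(\bar z)+u<h\big).
\]
Then $\PV$ proves \eqref{chain}; for the middle implication, if $C$ fails, replace $\bar z$ by a cheaper feasible tuple. The formula $W$ is $\Sb_k$, and its quantifier bounds do not involve $u$. By pairing and majorization, write it with $k$ alternating quantifiers, all bounded by one term $s(\bar x)$. The part following the first $l$ quantifiers is equivalent in $\PV_j$ to a quantifier-free formula, which we take as $G_u$.
\end{proof}

It remains to make the implications in \eqref{chain} explicit. Reductions are defined in \cite{AT} for $l=1,2$, as follows.

\begin{definition}[\cite{AT}]
A \emph{reduction} from a game $(H,s)$ to a game $(G,t)$ is given by terms of $\PV_j$:
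\begin{itemize}
\item for $l=1$, a term $f(\bar x,y)$ such that $\PV_j$ proves, for $y\le t$, that $f\le s$ and $G(y)\to H(f)$;
\item for $l=2$, terms $f_i(\bar x,y,w_0,\dots,w_{i-1})$ for $0\le i\le m$ and $g(\bar x,y,w_0,\dots,w_m)$ such that $\PV_j$ proves, for $y\le t$ and $\bar w\le s$, that $f_i\le s$, $g\le t$ and $G(y,g)\to\bigvee_iH(f_i,w_i)$.
\end{itemize}
A \emph{$\PLS_{(j,l)}$-program} of length $t(\bar x)$ for $(A,r)$ is a game $(G_u,s)$ with three reductions: from $(G_0,s)$ to $(\top,s)$, from $(G_{u+1},s)$ to $(G_u,s)$, and from $(A,r)$ to $(G_t,s)$. For $l=1$, the first reduction amounts to a term giving a winning move in $G_0$.
\end{definition}

\begin{corollary}\label{Programs}
Let $l\in\{1,2\}$ and $A\in\Phi^b_{k-l}$. Then $\Win(A,r)$ is provable in $T^k_2$ (resp.\ $S^k_2$) iff $(A,r)$ has a $\PLS_{(k-l+1,l)}$-program (resp.\ one of polynomial length).
\end{corollary}
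\begin{proof}
By Theorem~\ref{Games}, it suffices to show that $\PV_j\vdash\Win(G,t)\to\Win(H,s)$ iff there is a reduction from $(H,s)$ to $(G,t)$.

A reduction proves the implication. This is clear for $l=1$. For $l=2$, if $y$ is a winning first move in $G$ and $H$ has none, choose successively $w_i\le s$ with $\neg H(f_i,w_i)$ to reach a contradiction.

Now assume the implication is provable. For $l=1$, apply Theorem~\ref{Herbrand}$(i)$ to $\exists v\,[y\le t\wedge G(y)\to H(\min(v,s))]$ and truncate the resulting term at $s$. For $l=2$, the theory $\PV_j$ proves
\[
\exists v\exists z\,\forall w\,\big[y\le t\wedge w\le s\wedge G(y,\min(z,t))\to H(\min(v,s),w)\big].
\]
After truncation, Theorem~\ref{Herbrand}$(ii)$ gives terms $f_i\le s$ and $g_i\le t$ in $\bar x,y,w_0,\dots,w_{i-1}$ such that $\bigvee_i[G(y,g_i)\to H(f_i,w_i)]$ is provable for $y\le t$ and $\bar w\le s$. Let $g$ be the first $g_i$ with $\neg G(y,g_i)$, or $g_0$ if there is none. Then $G(y,g)$ implies every $G(y,g_i)$, and hence $\bigvee_iH(f_i,w_i)$.
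\end{proof}

\end{document}
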